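\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Codd}{C_{\mathrm{odd}}}
\newcommand{\Ceven}{C_{\mathrm{even}}}
\newcommand{\RH}{\mathrm{RH}}

\begin{document}

\title[Stability of relations among lattice points]{On the stability of linear relations among lattice points in a parallelepiped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset\RR^n$ be a lattice containing $\ZZ^n$. Extending Reid's Terminal Lemma, Celaya showed that a linear function vanishes on $\Lambda\cap[0,1)^n$ exactly when its coefficients satisfy two explicit families of relations. We show that if the function is at most $D$ in absolute value on these points, then the two families, suitably measured, hold up to errors $O(D\log\log n)$ and $O(D(\log\log n)^2)$, uniformly in $\Lambda$. Both orders are optimal. The first bound uses the recent zero-free half-plane for Dirichlet $L$-functions; without it we obtain $O_\epsilon(Dn^\epsilon)$. We find the asymptotically best constant in the second bound and, under the Generalized Riemann Hypothesis, in the first.
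\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a lattice with $\ZZ^n\subset\Lambda\subset\RR^n$. The points of $\Lambda\cap[0,1)^n$ may all lie on a hyperplane, as happens when two coordinates are always equal. This paper asks how close to a hyperplane they can lie when there is no such reason.

The exact version of the question goes back to White's theorem on empty tetrahedra \cite{White}. Suppose that $\Lambda$ is generated by $\ZZ^n$ and $\frac1r(a_1,\ldots,a_n)$, with each $a_i$ coprime to $r$. If all nonzero points of $\Lambda\cap[0,1)^n$ have coordinate sum $n/2$, then the coordinates split into complementary pairs (for $r>2$). This follows from work of Morrison and Stevens \cite{MS}, and was later conjectured by Seb\H{o} \cite{Sebo}; see also \cite{BH1}. Reid's \emph{Terminal Lemma} \cite[Theorem 5.4]{Reid} describes the linear functions vanishing on $\Lambda\cap[0,1)^n$ whenever $\Lambda/\ZZ^n$ is cyclic. Celaya \cite[Theorem 3.1]{Celaya} removed the last assumption. These results say nothing about a linear function which is merely small on the lattice points.

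Approximate statements are known in the limiting case where the finite group $\Lambda/\ZZ^n$ is replaced by a circle. Bell and Bober \cite{BB}, answering a question of Borisov \cite{Borisov}, showed that a sum of $n$ sawtooth functions $B_1(a_ix)$ which is bounded by $D$ on $\RR/\ZZ$, and has no cancelling pair, satisfies $n\ll D^2(\log D)^2$. Bombieri and Bourgain obtained such a result independently. Schmerling improved the bound to $n\ll D^2(\log\log D)^2$, and Soundararajan \cite{Sound} determined the least possible mean square asymptotically; see also Lewko and Radziwi\l\l{} \cite{LR}. For quotient singularities of a given dimension, the work on the circle leaves a finite set of exceptions \cite[Section 1]{BB}. Finite groups present two further difficulties. They contain the class number problem for imaginary quadratic fields, and multiplication by a prime need not preserve their uniform measure.

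Here we prove a quantitative Terminal Lemma which holds for every lattice, with constants that depend only on $n$ and have the optimal order of growth. Celaya's theorem is the case of zero error. As in Littlewood's work on $L(1,\chi)$ \cite{Littlewood} and in \cite{BB}, we shorten an Euler product, but ours is a product of operators which are not normal. Under the Generalized Riemann Hypothesis (GRH), the resulting analogue of Littlewood's bound is sharp, including its constant.

Section \ref{sec:background} fixes notation and records the results we quote. Section \ref{sec:overview} states the main theorem, its corollaries, and two technical tools. Section \ref{sec:upper} derives the upper bounds from these tools, which are proved in Sections \ref{sec:tool1} and \ref{sec:tool2}. Section \ref{sec:lower} constructs the lattices giving the lower bounds.

\section{Background and notation}\label{sec:background}

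\subsection{Notation}

The letter $p$ denotes a prime, $\Omega(d)$ counts the prime factors of $d$ with multiplicity, and $\gamma$ is Euler's constant. We write $e(x)=\exp(2\pi ix)$, and $\one[\,\cdot\,]$ for an indicator. The first periodic Bernoulli function is $B_1(x)=\{x\}-1/2$ for $x\notin\ZZ$ and $B_1(x)=0$ for $x\in\ZZ$. For every $x$,
\begin{equation}\label{eq:fourier}
-\pi B_1(x)=\sum_{m\ge1}\frac{\sin 2\pi mx}{m}=\lim_{\sigma\to1^+}\sum_{m\ge1}\frac{\sin 2\pi mx}{m^\sigma}.
\end{equation}

For a finite abelian group $G$, put $H=\mathrm{Hom}(G,\RR/\ZZ)$. The norm $\|\cdot\|$ on $L^2(G)$ refers to the uniform probability measure. Each $f\in L^2(G)$ has an expansion $f=\sum_{\phi\in H}\hat f(\phi)e(\phi)$, and we set $\|f\|_W=\sum_\phi|\hat f(\phi)|$.

\subsection{Doubled lattices}

Given nonzero $\phi_1,\ldots,\phi_m\in H$, their \emph{doubled lattice} consists of the points of $\RR^{2m}$ which are congruent modulo $\ZZ^{2m}$ to
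\[
(\phi_1(g),\ldots,\phi_m(g),-\phi_1(g),\ldots,-\phi_m(g))
\]
for some $g\in G$. If $\lambda\in[0,1)^{2m}$ represents $g$ and $c\in\RR^m$, then
\begin{equation}\label{eq:double}
\langle\tfrac12(c,-c),\lambda\rangle=\sum_ic_iB_1(\phi_i(g)),\qquad
\langle(c,c),\lambda\rangle=\sum_{\phi_i(g)\ne0}c_i.
\end{equation}

\subsection{Analytic facts}

We use the following forms of Mertens' theorem:
\begin{equation}\label{eq:mertens}
\prod_{p\le y}\Big(1+\frac1p\Big)\sim\frac{6e^\gamma}{\pi^2}\log y,\qquad
\prod_{p\le y}\frac{p+1}{p-1}\sim\frac{6e^{2\gamma}}{\pi^2}\log^2y.
\end{equation}
Let $T_N$ be the Chebyshev polynomial of degree $N$. By its extremal property, a real polynomial $q$ of degree at most $N$ satisfies, for $x\ge0$,
\begin{equation}\label{eq:cheb}
|q(-x)|\le T_N(1+2x)\max_{[0,1]}|q|\le e^{2N\sqrt x}\max_{[0,1]}|q|.
\end{equation}
Davenport \cite{Davenport} proved that for each $h>0$, uniformly for $\xi\in\RR$ and $x\ge2$,
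\begin{equation}\label{eq:davenport}
\sum_{d\le x}\frac{\mu(d)}{d}B_1(d\xi)=-\frac{\sin2\pi\xi}{\pi}+O_h\big((\log x)^{-h}\big).
\end{equation}

For $1/2\le\theta<1$, let $\RH(\theta)$ be the statement that no Dirichlet $L$-function has a zero with real part greater than $\theta$. Thus $\RH(1/2)$ is GRH. The following result appears in a recent preprint of OpenAI, and we indicate each statement which depends on it.

\begin{thm}[{\cite[Theorem 1.1]{OpenAI}}]\label{thm:qrh}
$\RH(7/8)$ holds.
\end{thm}

\section{Overview of results}\label{sec:overview}

Let $G=\Lambda/\ZZ^n$, and let $\pi_1,\ldots,\pi_n\in H$ be the coordinate projections. After discarding coordinates, we may assume that no $\pi_i$ is zero. For $u\in\RR^n$, $\phi\in H$ and a subgroup $K$ of $G$, put
\[
\alpha_\phi(u)=\sum_{\pi_i=\phi}u_i-\sum_{\pi_i=-\phi}u_i,\qquad
\beta_K(u)=\sum_{\ker\pi_i=K}u_i,
\]
and let
\[
D(u)=\max\{|\langle u,\lambda\rangle|:\lambda\in\Lambda\cap[0,1)^n\}.
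\]
Celaya's theorem says that $D(u)=0$ if and only if all $\alpha_\phi(u)$ and all $\beta_K(u)$ vanish. We measure the failure of these two families of relations by
\[
a(u)=\Big(\frac12\sum_{\phi\in H}\alpha_\phi(u)^2\Big)^{1/2},\qquad
b(u)=\max_{U\le G}\Big|\sum_{\pi_i|_U\ne0}u_i\Big|.
\]
The factor $1/2$ counts each pair $\{\phi,-\phi\}$ once. The sums in $b(u)$ are the sums of $u_i$ over unions of supports of points in $\Lambda\cap[0,1)^n$. They express the second family in cumulative form: for every subset $Z\subset G$,
\begin{equation}\label{eq:cumulative}
\Big|\sum_{K\supseteq Z}\beta_K(u)\Big|=\Big|\sum_{i}u_i-\sum_{\pi_i|_Z\ne0}u_i\Big|\le2b(u).
\end{equation}
By downward induction on $K$, it follows that $b(u)=0$ if and only if all $\beta_K(u)$ vanish.

Let $\Codd(n)$ and $\Ceven(n)$ be the least constants such that
\[
a(u)\le\Codd(n)D(u),\qquad b(u)\le\Ceven(n)D(u)
\]
for all $\Lambda\subset\RR^n$ as above and all $u\in\RR^n$. They are nondecreasing in $n$, since a coordinate can be repeated with weight zero. Put $\kappa=6\sqrt2\,e^\gamma/\pi$.

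\begin{thm}[Stable Terminal Lemma]\label{thm:main}
Both constants are finite. As $n\to\infty$:
\begin{enumerate}
\item $\Ceven(n)\sim48\,e^{2\gamma}\pi^{-2}(\log\log n)^2$.
\item $(2\kappa-o(1))\log\log n\le\Codd(n)\ll_\epsilon n^\epsilon$ for every $\epsilon>0$.
\item If $\RH(\theta)$ holds, then $\Codd(n)\le\big(\frac{\kappa}{1-\theta}+o(1)\big)\log\log n$.
\end{enumerate}
In particular, by Theorem \ref{thm:qrh},
\[
(2\kappa-o(1))\log\log n\le\Codd(n)\le(8\kappa+o(1))\log\log n,
\]
and under GRH we have $\Codd(n)\sim2\kappa\log\log n$.
\end{thm}

Parts (1) and (2) use only classical results. Together with the elementary converse bound \eqref{eq:converse} below, they contain Celaya's theorem. Our first corollary is a stable form of Seb\H{o}'s conjecture. Its case $D=0$ is the main implication of \cite[Corollary 3.3]{Celaya}.

\begin{cor}\label{cor:sebo}
Suppose that
\[
\Big|\lambda_1+\cdots+\lambda_n-\frac{|\supp(\lambda)|}{2}\Big|\le D
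\]
for all $\lambda\in\Lambda\cap[0,1)^n$. Then, after removing $O(D^2(\log\log(D+16))^2)$ coordinates, there is an involution $\iota$ of the remaining ones such that $\lambda_i+\lambda_{\iota(i)}\in\ZZ$ for all $\lambda\in\Lambda$. The implied constant is absolute. Without Theorem \ref{thm:qrh}, the same holds with $O_\epsilon(D^{2+\epsilon})$ coordinates removed.
\end{cor}

\begin{proof}
The hypothesis says that $|\sum_iB_1(\lambda_i)|\le D$. Set aside pairs $i,j$ with $\pi_i=-\pi_j$, allowing $i=j$, for as long as possible. These pairs define $\iota$ and contribute nothing to the sum. Suppose that $m\ge1$ coordinates are left. Form their doubled lattice and take $u=\frac12(1,\ldots,1,-1,\ldots,-1)$. Then $D(u)\le D$ by \eqref{eq:double}. Also $a(u)^2$ is the sum of the squared multiplicities of the projections which are left, so $a(u)^2\ge m$. Hence $m\le\Codd(2m)^2D^2$. The bound $\Codd(2m)\ll_\epsilon m^\epsilon$ gives the last assertion, and in particular $m\ll D^4$. Inserting this in $m\ll D^2(\log\log(m+16))^2$ gives the first.
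\end{proof}

\begin{example}
Suppose that all nonzero $\lambda\in\Lambda\cap[0,1)^n$ have full support, so that $\CC^n/G$ is an isolated quotient singularity. Their coordinate sums are symmetric about $n/2$, and the smallest one is the minimal log-discrepancy. If it is at least $n/2-D$, then Corollary \ref{cor:sebo} applies, with no exceptional singularities. Similarly, if the nonconstant terms of the $h^*$-polynomial of a lattice simplex have degrees in an interval of length $w$, then the corollary applies to the associated lattice with $D=w/2$. The case $w=0$ was classified by Batyrev and Hofscheier \cite{BH2}.
\end{example}

\begin{example}
Let $q>3$ be a prime with $q\equiv3\pmod4$, and let $\chi$ be its Legendre symbol. Generate $\Lambda$ by $\ZZ^{(q-1)/2}$ and the point $(a/q)_a$, where $a$ runs over the quadratic residues. No coordinates can be paired. By Dirichlet's class number formula, the hypothesis of Corollary \ref{cor:sebo} holds with
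\[
D=\frac{h(-q)}2=\frac{\sqrt q\,L(1,\chi)}{2\pi}.
\]
Bateman, Chowla and Erd\H{o}s \cite{BCE} showed that $L(1,\chi)\ll1/\log\log q$ for infinitely many such $q$. So the order of the bound in Corollary \ref{cor:sebo} is optimal.

The same lattice gives $\Codd(q-1)\ge\pi\sqrt{2-2/q}\,/L(1,\chi)$. Thus an unconditional proof of $\Codd(n)\sim2\kappa\log\log n$, which we do not have, would establish for these characters Littlewood's conditional bound $L(1,\chi)\ge(1-o(1))\pi^2/(12e^\gamma\log\log q)$.
\end{example}

Let $V=\{u:D(u)=0\}$, the orthogonal complement of $\Lambda\cap[0,1)^n$. The next corollary does not depend on Theorem \ref{thm:qrh}.

\begin{cor}\label{cor:distance}
For $n\ge2$, the Euclidean distance from $u$ to $V$ is at most $n^{\log_2n+O(1)}D(u)$.
\end{cor}

\begin{proof}
Consider at most $m$ distinct subsets $A_j$ of a finite set, with real weights $w_j$ such that $|\sum_{A_j\supseteq Z}w_j|\le1$ for all $Z$. Let $\tau(m)$ be the supremum of $|w_j|$ over such families. We bound it by a familiar halving argument. Clearly $\tau(1)=1$. Deleting a point of the ground set, and adding the weights of sets which then coincide, preserves the hypothesis. So for a family of at least two sets we may assume that there is a point $x$ whose deletion merges two of them.

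The sets containing $x$ satisfy the hypothesis, and the others satisfy it with $2$ in place of $1$. If at most $m/2$ sets contain $x$, comparison with the merged family gives $|w_j|\le\tau(m-1)+\tau(\lfloor m/2\rfloor)$. Otherwise $|w_j|\le\max(\tau(m-1),2\tau(\lfloor m/2\rfloor))$, which is no larger. By induction, $\tau(m)\le m\,\tau(\lfloor m/2\rfloor)\le m^{\log_2m}$. From \eqref{eq:cumulative} we conclude that $|\beta_K(u)|\le2n^{\log_2n}b(u)$.

We now construct $v$ with $u-v\in V$. For each pair $\{\phi,-\phi\}$ with $\alpha_\phi(u)\ne0$, choose one $i$ with $\pi_i=\pm\phi$ and put $v_i=\alpha_{\pi_i}(u)$. Let the other entries be zero. Then $\alpha_\phi(v)=\alpha_\phi(u)$ for all $\phi$. Also $\beta_K(v)=\beta_K(u)$, unless there are $i,j$ (possibly equal) with kernel $K$ and $\pi_i=-\pi_j$. In that case we correct $\beta_K(v)$ by adding a common amount to $v_i$ and $v_j$, which changes no $\alpha_\phi(v)$. Now $u-v\in V$ and $\sum_i|v_i|\le2\sqrt n\,a(u)+\sum_K|\beta_K(u)|$. Apply Theorem \ref{thm:main}.
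\end{proof}

We do not know whether a polynomial bound holds in Corollary \ref{cor:distance}. Every multilinear polynomial in variables $z_p=\one[p\mid g]$ is, up to a constant, a sum of the second kind in \eqref{eq:double} on a cyclic group of squarefree order. A polynomial bound would therefore imply the conjecture of Knop, Lovett, McGuire and Yuan \cite[Conjecture 6.5]{KLMY} that the coefficients of a Boolean function are polynomially bounded in its number of monomials.

The upper bounds in Theorem \ref{thm:main} rest on two tools. The first controls $b(u)$.

\begin{lem}\label{lem:tool1}
Let $f$ be a real multilinear polynomial in variables $z_p$, indexed by finitely many primes. Suppose that $f$ has at most $n$ nonconstant monomials, and that $|f|\le1$ when all $z_p\in\{0,1\}$. Put $\zeta_p=-1/(p-1)$. Then for every integer $y\ge25$,
\[
|f(\zeta)|\le(n+1)^{5/\sqrt y}\prod_{p\le y}\frac{p+1}{p-1}.
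\]
\end{lem}

The second controls $a(u)$. It is a quantitative form of the spanning property of Bernoulli functions used in \cite{MS,Reid,Celaya}.

\begin{thm}\label{thm:tool2}
Assume $\RH(\theta)$. Let $G$ be a finite abelian group, let $\phi_1,\ldots,\phi_n\in H$ and $c_1,\ldots,c_n\in\RR$, and put
\[
S(g)=\sum_ic_i\sin2\pi\phi_i(g),\qquad F(g)=\sum_ic_iB_1(\phi_i(g)).
\]
Then, with an $o(1)$ which depends only on $n$ and $\theta$,
\[
\|S\|\le\Big(\frac{6e^\gamma}{\pi(1-\theta)}+o(1)\Big)\log\log n\cdot\max_G|F|.
\]
\end{thm}

\section{Proof of the upper bounds in Theorem \ref{thm:main}}\label{sec:upper}

Define $S$ and $F$ as in Theorem \ref{thm:tool2}, with $\phi_i=\pi_i$ and $c_i=u_i$, and put
\[
E(g)=\sum_{\pi_i(g)\ne0}u_i.
\]
If $\lambda\in[0,1)^n$ represents $g$, then $\langle u,\lambda\rangle=F(g)+E(g)/2$. Since $F$ is odd and $E$ is even,
\begin{equation}\label{eq:split}
|F|\le D(u),\qquad|E|\le2D(u).
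\end{equation}
Collecting terms gives
\[
F=\frac12\sum_\phi\alpha_\phi(u)B_1(\phi),\qquad S=\frac12\sum_\phi\alpha_\phi(u)\sin2\pi\phi,
\]
where $\frac12\sum_\phi|\alpha_\phi(u)|\le\sqrt n\,a(u)$. By Parseval's identity, $a(u)=\sqrt2\,\|S\|$. As $|E|\le b(u)$, we also obtain
\begin{equation}\label{eq:converse}
D(u)\le\tfrac12\big(\sqrt n\,a(u)+b(u)\big).
\end{equation}

\begin{proof}[Proof of the upper bounds for $\Codd$]
Part (3) follows at once from Theorem \ref{thm:tool2} and \eqref{eq:split}. For part (2), apply \eqref{eq:davenport} to each term of $F$:
\[
S(g)=-\pi\sum_{d\le x}\frac{\mu(d)}dF(dg)+O_h\big(\sqrt n\,a(u)(\log x)^{-h}\big).
\]
Take $\log x$ to be a sufficiently large multiple of $n^{1/(2h)}$, so that the error is at most $a(u)/2$. Since $\|S\|=a(u)/\sqrt2$, this gives $a(u)\ll_hn^{1/(2h)}D(u)$.
\end{proof}

\begin{proof}[Proof of the upper bound for $\Ceven$]
Fix a subgroup $U$ and let $I=\{i:\pi_i|_U\ne0\}$. For $g\in U$, let $M_{i,g}(z)$ be the product of $z_p$ over the primes dividing the order of $\pi_i(g)$ if this order is squarefree. Otherwise let $M_{i,g}=0$. Put
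\[
f_g(z)=\sum_{i\in I}u_i\big(1-M_{i,g}(z)\big).
\]
At a point with all $z_p\in\{0,1\}$ we have $f_g(z)=E(dg)$, where $d=\prod_pp^{z_p}$. Hence $|f_g|\le2D(u)$ at these points.

Now choose $g\in U$ uniformly at random. For $i\in I$, the element $\pi_i(g)$ is uniform on a cyclic group of some order $r>1$, so
\[
\EE\,M_{i,g}(\zeta)=\sum_{\substack{s\mid r\\ s\text{ squarefree}}}\frac{\varphi(s)}r\prod_{p\mid s}\frac{-1}{p-1}=\frac1r\sum_{s\mid r}\mu(s)=0.
\]
Thus $\sum_{i\in I}u_i=\EE f_g(\zeta)$, and Lemma \ref{lem:tool1} gives
\[
\Ceven(n)\le2(n+1)^{5/\sqrt y}\prod_{p\le y}\frac{p+1}{p-1}.
\]
Take $y=\lceil(\log n)^2\log\log n\rceil$ and use \eqref{eq:mertens}.
\end{proof}

\section{Proof of Lemma \ref{lem:tool1}}\label{sec:tool1}

We combine a random restriction with an inequality for polynomials in one variable, a method from the study of Boolean functions \cite{NS,KLMY}.

As $f$ is affine in $z_p$, its value at $\zeta_p$ is the combination of its values at $0$ and $1$ with coefficients $1-\zeta_p$ and $\zeta_p$. The absolute values of these coefficients sum to $(p+1)/(p-1)$. Fixing a variable does not increase the number of nonconstant monomials. It therefore suffices to prove $|f(\zeta)|\le(n+1)^{5/\sqrt y}$ when all the primes exceed $y$.

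Let $\xi_p$ be independent and uniform on $\{0,1\}$, and put
\[
q_\xi(s)=f\big((sy|\zeta_p|\xi_p)_p\big).
\]
Since $y|\zeta_p|\le1$, multilinearity gives $|q_\xi|\le1$ on $[0,1]$, and also $f(\zeta)=\EE\,q_\xi(-2/y)$. Let $\Delta$ be the largest degree of a monomial of $f$ which does not vanish at $\xi$, or zero if there is none. Then $\deg q_\xi\le\Delta$. A monomial of degree $j$ survives with probability $2^{-j}$, so $\EE\,2^\Delta\le n+1$. By \eqref{eq:cheb} and Jensen's inequality,
\[
|f(\zeta)|\le\EE\,e^{3\Delta/\sqrt y}\le\EE\,(2^\Delta)^{5/\sqrt y}\le(n+1)^{5/\sqrt y}.
\]
This proves the lemma.\qed

\section{Proof of Theorem \ref{thm:tool2}}\label{sec:tool2}

For $d\ge1$, define commuting operators on $L^2(G)$ by $P_df(g)=f(dg)$, and put
\[
\|f\|_*=\max_{d\ge1}\|P_df\|.
\]
Then $\|f\|\le\|f\|_*\le\max|f|$, and each $P_d$ is a contraction for both $\|\cdot\|_*$ and $\|\cdot\|_W$. By \eqref{eq:fourier}, the function $-\pi F$ is the limit of $\prod_p(1-p^{-\sigma}P_p)^{-1}S$ as $\sigma\to1^+$. We shall show that the large primes cannot make this function much smaller. Implied constants in this section may depend on $\theta$.

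\subsection{A family of inner products}

Let $0<t<1$. Choose a random integer $d=\prod p^{j_p}$, the product being over the primes dividing $|G|$, where the $j_p$ are independent and equal $j\ge0$ with probability $(1-t)t^j$. Define
\[
\langle f,f'\rangle_{(t)}=\EE\,\langle P_df,P_df'\rangle.
\]
This is an inner product, because $d=1$ with positive probability. Clearly $\|f\|_{(t)}\le\|f\|_*$, and
\begin{equation}\label{eq:kernel}
\langle e(\phi),e(\psi)\rangle_{(t)}=\Pr\big(d(\phi-\psi)=0\big)=t^{\Omega(\operatorname{ord}(\phi-\psi))}.
\end{equation}

\begin{lem}\label{lem:extrapolate}
For $f\in L^2(G)$, an integer $N\ge1$ and $0<\tau\le1/4$, there is $t\in[\tau,1/2]$ such that
\[
\|f\|^2\le e^{4N\sqrt\tau}\big(\|f\|_{(t)}^2+2^{-N}\|f\|_W^2\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:kernel}, $\|f\|_{(t)}^2$ is a real polynomial in $t$ with constant term $\|f\|^2$. The absolute values of its coefficients sum to at most $\|f\|_W^2$. Truncating it at degree $N$ changes it by at most $2^{-N}\|f\|_W^2$ on $[0,1/2]$. Apply \eqref{eq:cheb} to the truncation, rescaled from $[\tau,1/2]$, with $x=\tau/(1/2-\tau)\le4\tau$.
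\end{proof}

\begin{lem}\label{lem:commute}
Take norms and adjoints with respect to $\langle\cdot,\cdot\rangle_{(t)}$. Then $\|P_p\|\le t^{-1/2}$. If $A=\sum_pA_p$ converges absolutely and each $A_p$ is a convergent power series in $P_p$, then
\begin{equation}\label{eq:nearnormal}
AA^*\le A^*A+\eta^2I
\end{equation}
holds with $\eta^2=\sum_p\|A_p\|^2$.
\end{lem}

\begin{proof}
If $p\nmid|G|$, then $P_p$ is unitary by \eqref{eq:kernel}. If $p\mid|G|$, then $\Pr(d=pm)=t\Pr(d=m)$ for all $m$, so $\|P_pf\|_{(t)}^2\le t^{-1}\|f\|_{(t)}^2$.

By \eqref{eq:kernel}, our Hilbert space is the tensor product of the corresponding spaces for the Sylow subgroups of $G$, and each $P_p$ factors accordingly. Let $p\ne p'$. On each Sylow subgroup, $P_p$ and $P_{p'}$ commute and at least one is unitary. Hence $P_p^*$ commutes with $P_{p'}$. It follows that
\[
AA^*-A^*A=\sum_p(A_pA_p^*-A_p^*A_p)\le\sum_p\|A_p\|^2I.\qedhere
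\]
\end{proof}

\subsection{Nearly normal operators}

\begin{lem}\label{lem:normal}
Let $A$ be an operator on a finite dimensional Hilbert space which satisfies \eqref{eq:nearnormal}, and let $0<\|v\|\le1$. Then:
\begin{enumerate}
\item $\|A^jv\|^{2/j}\le\|A^{2j}v\|^{1/j}+2j\eta^2$ for all $j\ge1$.
\item $\|e^Av\|\ge\|v\|\exp\big(-\|Av\|/\|v\|-\eta^2/4\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $a_i=\|A^iv\|$, $r_i=a_{i+1}/a_i$ and $\rho=a_j^{1/j}$. We may assume $\rho^2>2j\eta^2$. We have
\[
a_{i+1}^2=\langle A^*A^{i+1}v,A^iv\rangle\le a_i\big(a_{i+2}^2+\eta^2a_{i+1}^2\big)^{1/2},
\]
so $r_{i+1}^2\ge r_i^2-\eta^2$ whenever $a_{i+1}\ne0$. Since $a_0\le1$, some $i<j$ has $r_i\ge\rho$. By induction, $r_i^2\ge\rho^2-2j\eta^2>0$ for $j\le i<2j$. Therefore $a_{2j}\ge\rho^j(\rho^2-2j\eta^2)^{j/2}\ge(\rho^2-2j\eta^2)^j$.

(2) Put $h(s)=\log\|e^{sA}v\|$, $w=e^{sA}v/\|e^{sA}v\|$ and $X=(A+A^*)/2$. Then $h'=\langle Xw,w\rangle$. As $XA+A^*X=2X^2+\frac12(A^*A-AA^*)$,
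\[
h''=2\big(\|Xw\|^2-\langle Xw,w\rangle^2\big)+\tfrac12\langle(A^*A-AA^*)w,w\rangle\ge-\eta^2/2.
\]
Hence $h(1)\ge h(0)+h'(0)-\eta^2/4$, and $|h'(0)|\le\|Av\|/\|v\|$.
\end{proof}

\subsection{Primes in a dyadic interval}

For an integer $Y\ge2$ and $1<\sigma\le2$, put
\[
R_Y=\sum_{Y<p\le2Y}p^{-\sigma}P_p.
\]
This is a contraction for $\|\cdot\|_W$. All estimates below are uniform in $\sigma$.

We need the following standard consequence of $\RH(\theta)$. If $\chi$ is an odd Dirichlet character modulo $r$, then
\begin{equation}\label{eq:primesum}
\sum_{Y<p\le2Y}\chi(p)p^{-\sigma}\ll Y^{\theta-1}\log(rY).
\end{equation}
Indeed, this is trivial if $\log r>Y$, and passing to the primitive character changes the sum by $O(Y^{-1}\log r)$. The nontrivial zeros have real parts in $[1-\theta,\theta]$, and $O(\log(r(|T|+2)))$ of them have ordinate in $[T,T+1]$. So the explicit formula \cite[Theorem 12.10]{MV}, truncated at height $Y^3$, gives
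\[
\sum_{Y<p\le x}\chi(p)\log p\ll Y^\theta\log Y\log(rY)\qquad(Y\le x\le2Y).
\]
Partial summation yields \eqref{eq:primesum}.

\begin{lem}\label{lem:moment}
For every $\phi\in H$ and $k\ge1$,
\[
\|R_Y^k\sin2\pi\phi\|^{1/k}\ll kY^{\theta-1}\log Y.
\]
\end{lem}

\begin{proof}
Let $r$ be the order of $\phi$. If $r>(2Y)^k$, then the functions $e(m\phi)$ with $1\le m\le(2Y)^k$ are orthonormal. Each $m$ is a product of $k$ primes in at most $k!$ ways, so
\[
\|R_Y^ke(\pm\phi)\|^2\le k!\Big(\sum_{Y<p\le2Y}p^{-2}\Big)^k\le(k/Y)^k.
\]
This suffices, as $\theta\ge1/2$.

Now let $r\le(2Y)^k$. Write $R_Y=R'+R''$, where $R''$ collects the primes dividing $r$. There are at most $2k$ of these. Let $X$ be the space of odd functions on $G$ which factor through $\phi$. The group $(\ZZ/r)^\times$ acts unitarily on $X$ through the operators $P_d$, and only odd characters occur in this action. By \eqref{eq:primesum}, the norm of $R'$ on $X$ is $O(kY^{\theta-1}\log Y)$. Also $(R'')^j\sin2\pi\phi$ lies in $X$ and is bounded pointwise by $(2k/Y)^j$. Expand $(R'+R'')^k$ by the binomial theorem.
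\end{proof}

The next step passes from a high power of $R_Y$ to its first power. We double the exponent repeatedly and change the inner product each time.

\begin{prop}\label{prop:dyadic}
Let $k=2^\ell$ with $\ell\ge2$ an integer. If $f\in L^2(G)$ is odd, $\|f\|_*\le1$ and $\|f\|_W\le2^k$, then
\[
\|R_Yf\|_*\ll k\ell\,Y^{\theta-1}\log Y.
\]
\end{prop}

\begin{proof}
Put $x_j=\|R_Y^jf\|_*^{2/j}$. For each $d$, the function $P_df$ is a combination of functions $\sin2\pi\phi$ whose coefficients have total absolute value at most $2^k$. Lemma \ref{lem:moment} therefore gives
\begin{equation}\label{eq:xk}
x_k^{1/2}\ll kY^{\theta-1}\log Y.
\end{equation}

Let $N=\lceil k(2+\log_2Y)\rceil$, so that $2^{-N}4^k\le Y^{-k}$. Fix $j\in\{1,2,4,\ldots,k/2\}$ and put $\tau=(j/(N\ell))^2\le1/4$. Choose $d$ such that $v=P_df$ satisfies $\|R_Y^jv\|=\|R_Y^jf\|_*$. We may assume $v\neq0$, since otherwise $x_j=0$. Apply Lemma \ref{lem:extrapolate} to $R_Y^jv$ and take $j$th roots. For some $t\in[\tau,1/2]$, this gives
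\[
x_j\le e^{4/\ell}\big(\|R_Y^jv\|_{(t)}^{2/j}+1/Y\big).
\]
By Lemma \ref{lem:commute}, $R_Y$ satisfies \eqref{eq:nearnormal} in this inner product with $\eta^2=1/(\tau Y)$. Moreover $\|v\|_{(t)}\le1$ and $\|R_Y^{2j}v\|_{(t)}^{1/j}\le x_{2j}$. So Lemma \ref{lem:normal}(1) gives
\[
x_j\le e^{4/\ell}\Big(x_{2j}+\frac{2j}{\tau Y}+\frac1Y\Big)\le e^{4/\ell}\Big(x_{2j}+\frac{3N^2\ell^2}{jY}\Big).
\]
Combining these $\ell$ inequalities, we obtain $x_1\le e^4(x_k+6N^2\ell^2/Y)$. The result follows from \eqref{eq:xk}, since $N\ll k\log Y$ and $\theta\ge1/2$.
\end{proof}

\subsection{Shortening the Euler product}

\begin{proof}[Proof of Theorem \ref{thm:tool2}]
Assume $S\ne0$, and choose $d$ with $\|P_dS\|=\|S\|_*$. Replacing each $\phi_i$ by $d\phi_i$ does not decrease $\|S\|$ and does not increase $\max|F|$. After scaling, we may thus assume $\|S\|=\|S\|_*=1$. Since $S$ has at most $2n$ nonzero Fourier coefficients, $\|S\|_W\le\sqrt{2n}$.

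Let $k=2^\ell$ be the least power of two with $2^k\ge2n$, and put
\[
y=\big\lceil(k\ell^3)^{1/(1-\theta)}\big\rceil,\qquad\tau=(k\ell)^{-2}.
\]
Then $y\ge k^2\ell^6$ and $\log y\sim(\log\log n)/(1-\theta)$. Lemma \ref{lem:extrapolate}, with $N=2k$, provides $t\in[\tau,1/2]$ such that $\|S\|_{(t)}=1-o(1)$. For $1<\sigma\le2$, let
\[
A=\sum_{p>y}A_p,\qquad A_p=\sum_{j\ge1}\frac{P_p^j}{jp^{j\sigma}}.
\]
For $p>y$ we have $p\sqrt t\ge2$, so $A_p$ has norm at most $2/(p\sqrt t)$ in the inner product $\langle\cdot,\cdot\rangle_{(t)}$. By Lemma \ref{lem:commute}, \eqref{eq:nearnormal} holds with $\eta^2\ll1/(\tau y)=o(1)$. By Proposition \ref{prop:dyadic},
\[
\|AS\|_{(t)}\le\sum_{i\ge0}\|R_{2^iy}S\|_*+O(1/y)\ll k\ell\,y^{\theta-1}\log y\ll1/\ell.
\]
Lemma \ref{lem:normal}(2) now shows that $\|e^AS\|_*\ge\|e^AS\|_{(t)}\ge1-o(1)$, uniformly in $\sigma$.

On the other hand, the absolutely convergent Euler product gives
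\[
e^AS=\prod_{p\le y}(1-p^{-\sigma}P_p)\sum_{m\ge1}m^{-\sigma}P_mS.
\]
Each $P_p$ is a contraction for $\|\cdot\|_*$. Letting $\sigma\to1^+$ and using \eqref{eq:fourier}, we find
\[
1-o(1)\le\pi\prod_{p\le y}\Big(1+\frac1p\Big)\max_G|F|.
\]
The theorem follows from \eqref{eq:mertens}.
\end{proof}

\section{Proof of the lower bounds in Theorem \ref{thm:main}}\label{sec:lower}

The aim is to make use of all primes up to nearly $(\log n)^2$ in dimension $n$. An exact product construction would only reach primes of size about $\log n$. We replace it by an approximation of low degree.

\subsection{An approximation lemma}

For $z\in\{0,1\}^m$, let $|z|$ denote its number of ones. The following is a simple variant of the Chebyshev constructions in \cite{KLS,BCWZ}.

\begin{lem}\label{lem:approx}
Let $m\ge4$, $1\le J<m$ and $f:\{0,1\}^m\to[-1,1]$. There is a real multilinear polynomial $Q$ of degree $O(J\sqrt m\log m)$ such that $Q(z)=f(z)$ for $|z|\le J$ and $|Q(z)|\le1/m$ for $|z|>J$.
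\end{lem}

\begin{proof}
Put $N=\lceil(2J+2)\sqrt m\log(m+1)\rceil$ and $C(x)=T_N(1+(J+1-x)/m)$. Then $|C|\le1$ on $[J+1,m]$, while on $[0,J]$ we have
\[
C\ge\tfrac12\big(1+\sqrt{2/m}\big)^N\ge\tfrac12e^{N/\sqrt m}.
\]
For $0\le i\le J$, set
\[
C_i(x)=\frac{C(x)}{C(i)}\prod_{\substack{0\le j\le J\\ j\ne i}}\frac{x-j}{i-j}.
\]
Let $Q$ be the multilinear polynomial which agrees on $\{0,1\}^m$ with
\[
\sum_{|w|\le J}f(w)\,C_{|w|}(|z|)\prod_{w_j=1}z_j,
\]
where $w$ runs over $\{0,1\}^m$. For $|z|\le J$ only $w=z$ contributes. For $|z|>J$ the sum is at most $2(m+1)^Jm^Je^{-N/\sqrt m}\le1/m$ in absolute value. The degree is at most $N+2J$.
\end{proof}

For the rest of the section, fix $0<\delta<1$, let $n\to\infty$, and put
\[
y=\lfloor(\log n)^{2-\delta}\rfloor,\qquad J=\lceil\log^2y\rceil.
\]
Any quantity bounded by $\exp(\sqrt y\,(\log y)^{O(1)})$ is then $n^{o(1)}$.

\subsection{The lower bound for $\Ceven$}

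Let $G=\bigoplus_{p\le y}(\ZZ/p)^J$ and $z_p(g)=\one[g_p=0]$. Apply Lemma \ref{lem:approx} to $f(z)=(-1)^{|z|}$, with one variable for each $p\le y$. Counting the nonzero homomorphisms $\phi:(\ZZ/p)^J\to\RR/\ZZ$ which vanish at $g_p$ gives
\[
z_p(g)=\zeta'_p+\frac1{p^J-p^{J-1}}\sum_{\phi\ne0}\one[\phi(g_p)=0],\qquad\zeta_p'=-\frac{1-p^{1-J}}{p-1}.
\]
For distinct primes, a product of the indicators $\one[\phi(g_p)=0]$ is the indicator that the sum of these homomorphisms vanishes at $g$. Expanding $Q$, we obtain
\[
Q(z(g))=Q(\zeta')-\sum_ic_i\one[\phi_i(g)=0]
\]
with at most $(1+y^{J+1})^{\deg Q}=n^{o(1)}$ nonzero homomorphisms $\phi_i$. Since $z(0)=(1,\ldots,1)$, we have $Q(z(0))=o(1)$. Setting $g=0$ shows that
\[
\sum_ic_i=Q(\zeta')-Q(z(0)),\qquad\sum_{\phi_i(g)\ne0}c_i=Q(z(g))-Q(z(0)).
\]
On the doubled lattice, take $u=(c,c)$. By \eqref{eq:double}, $D(u)\le1+o(1)$, whereas $b(u)\ge2|Q(\zeta')|-o(1)$.

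Multilinear interpolation gives
\[
Q(\zeta')=\prod_{p\le y}(1+2|\zeta_p'|)\cdot\EE\big[(-1)^{|z|}Q(z)\big],
\]
where the $z_p\in\{0,1\}$ are independent with means $|\zeta_p'|/(1+2|\zeta_p'|)\le1/p$. As $\EE|z|\ll\log\log y=o(J)$, the expectation is $1-o(1)$. The product is asymptotic to $\prod_{p\le y}(p+1)/(p-1)$. By \eqref{eq:mertens},
\[
\Ceven(n)\ge\Big(\frac{12e^{2\gamma}}{\pi^2}-o(1)\Big)(2-\delta)^2(\log\log n)^2.
\]
Letting $\delta\to0$ completes the proof of part (1).\qed

\subsection{The lower bound for $\Codd$}

Fix a prime $q\equiv3\pmod4$, with Legendre symbol $\chi$. Let $\mathcal P$ be the set of primes $p\le y$ other than $q$, and let $\mathcal N$ be the set of positive integers composed of primes in $\mathcal P$. For an integer $x$, let $z(x)$ be the vector with entries $\one[p^j\mid x]$, where $p\in\mathcal P$ and $1\le j\le J+1$. Put $\rho=1-1/\log y$ and
\[
f(s)=(-\rho)^{\Omega(s)}\chi(s)\qquad(s\in\mathcal N).
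\]
If $\Omega(s)\le J$, then $|z(s)|=\Omega(s)$ and $z(s)$ determines $s$. Otherwise $|z(s)|>J$ and $|f(s)|\le\rho^J\le1/y$. There are $(J+1)|\mathcal P|\asymp y\log y$ variables, so Lemma \ref{lem:approx} provides $Q$ of degree at most $\sqrt y\,(\log y)^{O(1)}$ with
\[
Q(z(s))=f(s)+O(1/y)\qquad(s\in\mathcal N).
\]

Let $G$ be cyclic of order $q\prod_{p\in\mathcal P}p^{J+1}$, and define the real odd function
\[
S(g)=\chi(g)Q(z(g)).
\]
Each monomial of $Q$ is the indicator of the multiples of an integer not exceeding $y^{(J+1)\deg Q}=n^{o(1)}$. Thus $S$ involves only characters of order $n^{o(1)}$, and there are $n^{o(1)}$ of these. Write $S=\sum_ic_i\sin2\pi\phi_i$ with $n^{o(1)}$ terms, and put $F=\sum_ic_iB_1(\phi_i)$.

For uniform $g\in G$ we have $\EE|z(g)|\ll\log\log y$. So with probability $1-o(1)$ we have $|z(g)|\le\sqrt{\log y}$, and then $|Q(z(g))|=1-o(1)$. Hence
\[
\|S\|^2\ge1-1/q-o(1).
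\]

Represent $g$ by a positive integer, and let $s$ be its largest divisor in $\mathcal N$. In \eqref{eq:fourier}, split $m$ into its largest divisor $k\in\mathcal N$ and a cofactor. This gives
\[
-\pi F(g)=\chi(g)\,L(1,\chi)\prod_{p\in\mathcal P}\Big(1-\frac{\chi(p)}p\Big)\sum_{k\in\mathcal N}\frac{\chi(k)}kQ(z(ks)).
\]
Since $\chi$ is fixed and its Euler product converges at $1$, the product of $L(1,\chi)$ with the factors over $\mathcal P$ tends to $1$. As $f$ is completely multiplicative, the last sum equals
\[
f(s)\prod_{p\in\mathcal P}\Big(1+\frac\rho p\Big)^{-1}+O\Big(\frac{\log y}y\Big).
\]
Replacing $\rho$ by $1$ changes this product by a factor $1+o(1)$. By \eqref{eq:mertens},
\[
\max_G|F|\le\Big(1+\frac1q+o(1)\Big)\frac{\pi}{6e^\gamma\log y}.
\]
On the doubled lattice, take $u=\frac12(c,-c)$. Then $D(u)=\max|F|$ and $a(u)=\sqrt2\,\|S\|$, so
\[
\Codd(n)\ge\Big(\frac{\sqrt{1-1/q}}{1+1/q}\,\kappa-o(1)\Big)(2-\delta)\log\log n.
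\]
Letting $q\to\infty$ and $\delta\to0$ completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
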